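\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Cc}{\mathcal{C}_{\mathrm{c}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ext}{\mathrm{ext}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\title{\textbf{Min-Closure and Coupling:\\ A Short Proof of the Equivalence Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Yang (2026) characterize the integral stochastic orders with min-closed test functions in three ways: by affine value functions, by order-preserving couplings, and by trapezoid solution graphs. We give a short proof of their theorem under the original assumptions. The coupling comes from one Hahn--Banach extension, the trapezoid property from splitting the feasible set, and min-closure from conditioning on one event and separating. The proof does not invoke Strassen's theorem, measurable selection, the Krein--Milman theorem, or the barycentric formula.
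\end{abstract}

\section{Introduction}

Comparisons of risk and of information often rank two distributions by the expectations they assign to a cone $\C$ of test functions. Stochastic dominance and the Blackwell order both arise this way. When such a ranking $\preceq_\C$ constrains a designer, the design problem takes the form
\[
\max_{\nu\preceq_\C\mu}\int f\dd\nu\,.
\]
The main theorem of \citet{YY} identifies when this problem has a simple structure. Closure of $\C$ under pointwise minimum is equivalent to each of three properties: the value is affine in $\mu$; dominance can be realized by a kernel that respects the order point by point; and the solution graph is convex, with extreme points that can be found one coordinate at a time.

\paragraph{Abstract Results.}
We prove this equivalence (Theorem~\ref{thm:main}) directly from the Hahn--Banach theorem, the Riesz representation theorem, and the existence of conditional distributions. There are three steps of substance.
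\begin{itemize}
\item \emph{From min-closure to couplings.} The original proof passes through envelopes, Fenchel--Rockafellar duality, measurable selection, Klee's theorem on exposed points, and a limit of couplings. We obtain the coupling by extending $\nu$ from functions of one variable to functions of two.
\item \emph{From couplings to the trapezoid property.} The original proof solves an optimization problem at every point and selects the solutions measurably. We observe that the feasible set at a mixture is the mixture of the feasible sets, and read off the conclusion.
\item \emph{From affine values to min-closure.} The original proof decomposes $\mu$ into point masses. This needs semicontinuity of the value function and the barycentric formula for semicontinuous affine functions. We decompose $\mu$ into two pieces, for which the definition of an affine function is enough.
\end{itemize}

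\paragraph{Related Literature.}
That min-closure yields couplings is classical. The result grew out of \citet{Blackwell}, \citet*{CFM}, and \citet{Strassen}, and appears for general cones in \citet[Chapter~XI, T53]{Meyer}. The usual proof, presented for example by \citet{Ciosmak}, bounds $\nu$ by an integral of envelopes. It then applies Strassen's decomposition theorem \citep[Theorem~1]{Strassen}, which writes a linear functional dominated by an integral of sublinear functionals as the integral of a measurable family of dominated linear functionals. Other derivations start from duality for weak optimal transport \citep{GRST,Pramenkovic}.

The shortest proof of the full equivalence that we can assemble from earlier work uses the Strassen--Meyer argument for the first step and \citet{YY} for the other two. It still rests on the decomposition theorem, a measurable selection theorem, and the barycentric formula. Our proof puts an ordinary conditional distribution in place of the first and drops the other two.

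Several ingredients are borrowed. Extending a functional from the functions that do not depend on the starting point is Strassen's idea, and Hahn--Banach arguments have long been used for measures with given marginals \citep{Strassen,Edwards}. Minimizing over the starting point to produce a test function is the $c$-transform of optimal transport. It is also the key step in the short proof by \citet{Armbruster} for the concave and increasing concave orders on $\mathbb{R}^n$. From \citet{YY} we keep the idea of applying one kernel to both components of a mixture, and the separation and approximation arguments in the converse. That converse is related to the description of closed min-closed cones by integral inequalities in \citet{CD}. What we add is a sublinear functional that combines the classical ideas without envelopes, and the two arguments that remove the pointwise problems from the remaining steps.

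\medskip
Section~\ref{sec:model} sets out the model and the textbook results we use. Section~\ref{sec:abstract} proves the theorem and records two consequences, whose proofs are in the appendix. Section~\ref{sec:conclusion} closes the paper.

\section{Primitives}\label{sec:model}

The setting is that of \citet{YY}.

\paragraph{Notation.}
The space $X$ is compact and metrizable. We give the continuous functions $C(X)$ the sup-norm and the Borel probability measures $\Delta(X)$ the weak-* topology, so that $C(X)$ is separable and $\Delta(X)$ is compact. The point mass at $x$ is $\delta_x$, and $\Ext(M)$ is the set of extreme points of a convex set $M$. A Markov kernel $P$ on $X$ acts on measures and on bounded Borel functions by
\[
[P*\mu](A):=\int P(A\mid x)\,\mu(\dd x)\,,\qquad [g*P](x):=\int g(y)\,P(\dd y\mid x)\,.
\]

\paragraph{Integral Stochastic Orders.}
The test functions form a convex cone $\C$ of bounded upper semicontinuous functions on $X$. Writing $\Cc:=\C\cap C(X)$, we assume:
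\begin{itemize}
\item[(i)] $\Cc$ is closed in $C(X)$;
\item[(ii)] every constant function is in $\C$;
\item[(iii)] every member of $\C$ is the pointwise limit of a decreasing sequence in $\Cc$;
\item[(iv)] every bounded pointwise limit of a decreasing sequence in $\C$ is in $\C$.
\end{itemize}
The cone is \term{min-closed} if $g_1,g_2\in\C$ implies $\min\{g_1,g_2\}\in\C$.

Write $\nu\preceq_\C\mu$ when $\int g\dd\nu\le\int g\dd\mu$ for every $g\in\C$. By (iii) and dominated convergence, it suffices to check this inequality on $\Cc$, and hence on any dense subset of $\Cc$. In particular, the \term{orbit} $\K_\mu:=\{\nu\in\Delta(X):\nu\preceq_\C\mu\}$ is compact. It contains $\mu$.

A kernel $P$ is \term{order-preserving} if $P*\delta_x\preceq_\C\delta_x$ at every $x$, or equivalently, if $g*P\le g$ for every $g\in\C$. The order admits \term{order-preserving couplings} if, whenever $\nu\preceq_\C\mu$, some such kernel satisfies $P*\mu=\nu$.

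\paragraph{Stochastic Optimization.}
Objectives $f$ are bounded and upper semicontinuous. The map $\nu\mapsto\int f\dd\nu$ is then upper semicontinuous and attains its maximum on $\K_\mu$. The \term{value function} $V^\star_f(\mu)$ is this maximum, and the \term{solution correspondence} $X^\star_f(\mu)$ is the set of maximizers. We say that $X^\star_f$ has the \term{trapezoid graph} property if, for every closed convex $M\subseteq\Delta(X)$, the set
\[
G^M_f:=\big\{(\mu,\nu):\mu\in M,\ \nu\in X^\star_f(\mu)\big\}
\]
is convex and satisfies
\[
\Ext(G^M_f)=\big\{(\mu,\nu):\mu\in\Ext(M),\ \nu\in\Ext(X^\star_f(\mu))\big\}\,.
\]

\paragraph{Standard Tools.}
Beyond elementary measure theory, the proof of the theorem uses the following results.

\emph{Hahn--Banach} \citep[Theorems~3.2 and~3.4]{RudinFA}. If $p$ is a real-valued sublinear functional on a real vector space, then a linear functional that is at most $p$ on a subspace has a linear extension that is at most $p$ everywhere. If a point lies outside a closed convex cone in a normed space, then some continuous linear functional is positive at the point and nonpositive on the cone.

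\emph{Riesz} \citep[Theorems~2.14 and~6.19]{RudinRCA}. For compact metrizable $Z$, each continuous linear functional on $C(Z)$ is integration against a unique finite signed Borel measure, which is nonnegative if the functional is positive. In particular, a linear functional $L$ with $L(\phi)\le\max\phi$ for all $\phi$ is given by a probability measure, since applying the bound to $-\phi$ yields $\min\phi\le L(\phi)\le\max\phi$.

\emph{Conditional distributions} \citep[Theorems~6.3 and~6.4]{Kallenberg}. Each $\gamma\in\Delta(X\times X)$ with first marginal $\mu$ can be written as $\gamma(\dd x,\dd y)=P(\dd y\mid x)\,\mu(\dd x)$ for a Markov kernel $P$.

\section{Abstract Results}\label{sec:abstract}

\begin{theorem}[Equivalence Theorem; \citealp{YY}]\label{thm:main}
Under \textup{(i)--(iv)}, each of these statements implies the other three:
\begin{itemize}
\item[(a)] The cone $\C$ is min-closed.
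\item[(b)] For every objective $f$, the value function $V^\star_f$ is affine.
\item[(c)] The order $\preceq_\C$ admits order-preserving couplings.
\item[(d)] For every objective $f$, the correspondence $X^\star_f$ has the trapezoid graph property.
\end{itemize}
\end{theorem}

\begin{proof}
We follow the cycle
\[
(a)\implies(c)\implies(d)\implies(b)\implies(a)\,.
\]

\noindent $(a)\implies(c)$: Fix $\nu\preceq_\C\mu$. Let $\Hc$ be the set of $H\in C(X\times X)$ such that $H(x,\cdot)\in\C$ for every $x$. For $\phi\in C(X\times X)$, define
\[
p(\phi):=\inf\Big\{\int H(x,x)\,\mu(\dd x): H\in\Hc,\ H\ge\phi\Big\}\,.
\]
Because $\Hc$ is a convex cone containing the constants, $p$ is sublinear and $\min\phi\le p(\phi)\le\max\phi$.

Suppose that $\phi(x,y)=u(y)$ depends only on $y$, and take any $H\in\Hc$ with $H\ge\phi$. Put $g(y):=\min_{x\in X}H(x,y)$. If $(x_i)$ is a dense sequence in $X$, then $\min_{i\le n}H(x_i,\cdot)\downarrow g$, so $g\in\C$ by $(a)$ and (iv). Since $u(y)\le g(y)\le H(y,y)$,
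\[
\int u\dd\nu\le\int g\dd\nu\le\int g\dd\mu\le\int H(y,y)\,\mu(\dd y)\,.
\]
Thus, on the functions of $y$ alone, integration against $\nu$ is at most $p$. By Hahn--Banach and Riesz, it extends to a probability measure $\gamma$ on $X\times X$, with second marginal $\nu$, such that $\int\phi\dd\gamma\le p(\phi)$ for all $\phi$.

For $g\in\Cc$ and continuous $h\ge0$, the function $h(x)g(y)$ is itself in $\Hc$. Hence
\begin{equation}\label{eq:diag}
\int h(x)g(y)\,\gamma(\dd x,\dd y)\le\int hg\dd\mu\,. \tag{\textbf{Diagonal Bound}}
\end{equation}
Taking $g=\pm1$ shows that the first marginal of $\gamma$ is $\mu$. Write $\gamma(\dd x,\dd y)=P(\dd y\mid x)\,\mu(\dd x)$, so that $P*\mu=\nu$. Now \eqref{eq:diag} says that $\int h\,(g-g*P)\dd\mu\ge0$ for all continuous $h\ge0$. Therefore, for each $g\in\Cc$, we have $g*P\le g$ outside a Borel $\mu$-null set. Take the union of these null sets over a countable dense subset of $\Cc$, and reset $P(\,\cdot\mid x):=\delta_x$ there. This leaves $P*\mu$ unchanged and gives $P*\delta_x\preceq_\C\delta_x$ at every $x$.

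\medskip
\noindent $(c)\implies(d)$: Let $\mu=t\mu_1+(1-t)\mu_2$ with $\mu_1,\mu_2\in\Delta(X)$ and $0<t<1$. Then
\[
\K_\mu=t\,\K_{\mu_1}+(1-t)\,\K_{\mu_2}\,.
\]
Indeed, $\supseteq$ follows by averaging the inequalities that define the order. For $\subseteq$, write $\nu\in\K_\mu$ as $P*\mu=t\,(P*\mu_1)+(1-t)\,(P*\mu_2)$ with $P$ order-preserving. Integrating $g*P\le g$ against $\mu_i$ gives $P*\mu_i\in\K_{\mu_i}$.

The objective is linear and the components $\nu_i\in\K_{\mu_i}$ can be chosen independently. So $t\nu_1+(1-t)\nu_2$ is optimal in $\K_\mu$ exactly when each $\nu_i$ is optimal in $\K_{\mu_i}$:
\begin{equation}\label{eq:split}
X^\star_f(\mu)=t\,X^\star_f(\mu_1)+(1-t)\,X^\star_f(\mu_2)\,. \tag{\textbf{Splitting}}
\end{equation}
For convex $M$, the inclusion $\supseteq$ in \eqref{eq:split} shows that $G^M_f$ is convex. Now let $(\mu,\nu)\in G^M_f$. If $\mu\notin\Ext(M)$, we can take $\mu_1\ne\mu_2$ in $M$. The inclusion $\subseteq$ then writes $(\mu,\nu)$ as a proper mixture of two distinct points of $G^M_f$, so it is not extreme. If $\mu\in\Ext(M)$, any two points of $G^M_f$ having $(\mu,\nu)$ as a proper mixture lie in $\{\mu\}\times X^\star_f(\mu)$. In that case $(\mu,\nu)$ is extreme if and only if $\nu\in\Ext(X^\star_f(\mu))$.

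\medskip
\noindent $(d)\implies(b)$: Pick $\nu_i\in X^\star_f(\mu_i)$ for $i=1,2$. Since $G^{\Delta(X)}_f$ is convex, $t\nu_1+(1-t)\nu_2$ is optimal at $t\mu_1+(1-t)\mu_2$. Its value is $tV^\star_f(\mu_1)+(1-t)V^\star_f(\mu_2)$.

\medskip
\noindent $(b)\implies(a)$: First let $g_1,g_2\in\Cc$, and put $k:=\min\{g_1,g_2\}$. We claim that
\begin{equation}\label{eq:nogain}
V^\star_k(\mu)\le\int k\dd\mu\qquad\text{for all }\mu\in\Delta(X)\,. \tag{\textbf{No Gain}}
\end{equation}
If $\mu$ is concentrated on $\{g_1\le g_2\}$ or on its complement, then $k=g_i$ holds $\mu$-almost everywhere for some $i$. Every $\nu\in\K_\mu$ then satisfies
\[
\int k\dd\nu\le\int g_i\dd\nu\le\int g_i\dd\mu=\int k\dd\mu\,.
\]
Any other $\mu$ is a mixture of two measures of this kind, namely its conditionals on $\{g_1\le g_2\}$ and on $\{g_1>g_2\}$. By $(b)$, both sides of \eqref{eq:nogain} are affine in $\mu$, and the claim follows.

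Suppose that $k\notin\Cc$. By (i), Hahn--Banach, and Riesz, there is a signed measure $\sigma$ with $\int g\dd\sigma\le0<\int k\dd\sigma$ for all $g\in\Cc$. Taking $g=\pm1$ gives $\sigma(X)=0$, so the positive and negative parts of $\sigma$ have the same nonzero mass. After rescaling, $\sigma=\nu-\mu$ with $\mu,\nu\in\Delta(X)$. Then $\nu\preceq_\C\mu$ and $\int k\dd\nu>\int k\dd\mu$, contradicting \eqref{eq:nogain}. Hence $k\in\Cc$.

For general $g_1,g_2\in\C$, use (iii) to choose $g_i^n\in\Cc$ with $g_i^n\downarrow g_i$. The functions $\min\{g_1^n,g_2^n\}$ lie in $\Cc$ and decrease to $\min\{g_1,g_2\}$, which is therefore in $\C$ by (iv).
\end{proof}

\begin{rmk}
The last implication uses only continuous objectives. The theorem therefore remains true if $f$ ranges over $C(X)$ in $(b)$ and $(d)$.
\end{rmk}

\subsection{Consequences for Envelopes and Extreme Points}

The original proof also identifies the value function along the way \citep[Corollary~1]{YY}. Our proof does not need this formula, but the same tools recover it. Let $\overline f(x):=\inf\{g(x):g\in\C,\ g\ge f\}$ be the \term{envelope} of $f$.

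\begin{cor}[Envelope Formula]\label{cor:envelope}
If $\C$ is min-closed, then for every objective $f$ and every $\mu\in\Delta(X)$,
\[
V^\star_f(\mu)=\int\overline f\dd\mu=\int V^\star_f(\delta_x)\,\mu(\dd x)\,.
\]
\end{cor}

To pass from $(d)$ to $(a)$, both the original proof and ours use only the convexity of the solution graph. The condition on extreme points is also sufficient by itself, even for the single objective $f=0$.

\begin{cor}[Extreme Ordered Pairs]\label{cor:pairs}
The cone $\C$ is min-closed if and only if every extreme point of $R:=\{(\mu,\nu):\nu\preceq_\C\mu\}$ has a point mass as its first coordinate.
\end{cor}

The ``only if'' direction appears in \citet{Ciosmak}.

\section{Conclusion}\label{sec:conclusion}

The equivalence theorem can be proved without solving the optimization problem at individual points. Min-closure supplies the inequality needed to extend a dominated measure to a coupling. A coupling splits feasible sets along mixtures, which gives the trapezoid property and affine values. Affine values, applied to the event on which one test function lies below another, give back min-closure.

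\appendix
\section{Omitted Proofs}

\subsection{Proof of Corollary~\ref{cor:envelope}}

By (iii), the infimum defining $\overline f$ may be restricted to $\{g\in\Cc:g\ge f\}$, and then to a dense sequence $(g_i)$ in that set. Thus $\min_{i\le n}g_i\downarrow\overline f$. Since $f\le\overline f\le\sup f$, min-closure and (iv) give $\overline f\in\C$. Every $\nu\in\K_\mu$ therefore satisfies $\int f\dd\nu\le\int\overline f\dd\nu\le\int\overline f\dd\mu$.

For the reverse inequality, let $q(\phi):=\int\overline\phi\dd\mu$ for $\phi\in C(X)$. This functional is sublinear, with $q(\phi)\le\max\phi$ and with $q(g)=\int g\dd\mu$ for $g\in\Cc$. By Riesz, every linear functional that is at most $q$ is given by an element of $\K_\mu$. Choose continuous $f_n\downarrow f$. On the span of $f_n$, the linear functional $sf_n\mapsto s\,q(f_n)$ is at most $q$, because $-q(f_n)\le q(-f_n)$. Hahn--Banach gives $\nu_n\in\K_\mu$ with $\int f_n\dd\nu_n=q(f_n)\ge\int\overline f\dd\mu$. So the decreasing compact sets
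\[
\Big\{\nu\in\K_\mu:\int f_n\dd\nu\ge\int\overline f\dd\mu\Big\}
\]
are nonempty and have a common point $\nu$. By dominated convergence, $\int f\dd\nu\ge\int\overline f\dd\mu$. This proves the first equality. Applied to $\delta_x$, it gives $V^\star_f(\delta_x)=\overline f(x)$, and hence the second. \qed

\subsection{Proof of Corollary~\ref{cor:pairs}}

We have $R=G^{\Delta(X)}_0$, and the extreme points of $\Delta(X)$ are the point masses. So the ``only if'' direction is a case of $(a)\implies(d)$.

Conversely, let $k=\min\{g_1,g_2\}$ with $g_1,g_2\in\Cc$. A point mass is concentrated on $\{g_1\le g_2\}$ or on its complement. The computation following \eqref{eq:nogain} therefore gives $\int k\dd\nu\le\int k\dd\mu$ at every extreme point $(\mu,\nu)$ of $R$. The set $R$ is compact and convex, so by the Krein--Milman theorem it is the closed convex hull of its extreme points. Since $k$ is continuous, the inequality holds on all of $R$. This is \eqref{eq:nogain}, and the rest of the proof of $(b)\implies(a)$ applies unchanged. \qed

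\begin{thebibliography}{99}

\bibitem[Armbruster(2016)]{Armbruster}
Armbruster, B. (2016): ``A Short Proof of Strassen's Theorem Using Convex Analysis,'' arXiv:1603.00137.

\bibitem[Blackwell(1953)]{Blackwell}
Blackwell, D. (1953): ``Equivalent Comparisons of Experiments,'' \emph{Annals of Mathematical Statistics}, 24, 265--272.

\bibitem[Cartier et~al.(1964)Cartier, Fell, and Meyer]{CFM}
Cartier, P., J.~M.~G. Fell, and P.-A. Meyer (1964): ``Comparaison des mesures port\'ees par un ensemble convexe compact,'' \emph{Bulletin de la Soci\'et\'e Math\'ematique de France}, 92, 435--445.

\bibitem[Choquet and Deny(1957)]{CD}
Choquet, G. and J. Deny (1957): ``Ensembles semi-r\'eticul\'es et ensembles r\'eticul\'es de fonctions continues,'' \emph{Journal de Math\'ematiques Pures et Appliqu\'ees}, 36, 179--189.

\bibitem[Ciosmak(2023)]{Ciosmak}
Ciosmak, K.~J. (2023): ``Applications of Strassen's Theorem and Choquet Theory to Optimal Transport Problems, to Uniformly Convex Functions and to Uniformly Smooth Functions,'' \emph{Nonlinear Analysis}, 232; arXiv:2001.11292.

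\bibitem[Edwards(1978)]{Edwards}
Edwards, D.~A. (1978): ``On the Existence of Probability Measures with Given Marginals,'' \emph{Annales de l'Institut Fourier}, 28(4), 53--78.

\bibitem[Gozlan et~al.(2017)]{GRST}
Gozlan, N., C. Roberto, P.-M. Samson, and P. Tetali (2017): ``Kantorovich Duality for General Transport Costs and Applications,'' \emph{Journal of Functional Analysis}, 273, 3327--3405.

\bibitem[Kallenberg(2002)]{Kallenberg}
Kallenberg, O. (2002): \emph{Foundations of Modern Probability}, 2nd ed., Springer.

\bibitem[Meyer(1966)]{Meyer}
Meyer, P.-A. (1966): \emph{Probability and Potentials}, Blaisdell.

\bibitem[Pramenkovi\'c(2025)]{Pramenkovic}
Pramenkovi\'c, F. (2025): ``Weak Optimal Transport: When Is the Dual Potential Convex?'' arXiv:2507.07200.

\bibitem[Rudin(1987)]{RudinRCA}
Rudin, W. (1987): \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill.

\bibitem[Rudin(1991)]{RudinFA}
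Rudin, W. (1991): \emph{Functional Analysis}, 2nd ed., McGraw-Hill.

\bibitem[Strassen(1965)]{Strassen}
Strassen, V. (1965): ``The Existence of Probability Measures with Given Marginals,'' \emph{Annals of Mathematical Statistics}, 36, 423--439.

\bibitem[Yang and Yang(2026)]{YY}
Yang, F. and K.~H. Yang (2026): ``Stochastic Optimization and Coupling,'' arXiv:2603.11448.

\end{thebibliography}

\end{document}
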